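\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{{\mathfrak A}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\C}{\mathbb C}
\newcommand{\wa}{\widetilde a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator*{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title{Lifting formulas and a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Consider an associative algebra $\A$ over $\C$ with a trace
$\Tr\colon\A\to\C$, so that $\Tr(AB)=\Tr(BA)$. Fix derivations
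$D_1,\dots,D_n$ of $\A$ and elements $Q_{ij}=-Q_{ji}\in\A$ such that
\begin{gather}
\Tr(D_iA)=0,\label{c1}\\
[D_i,D_j]=\ad Q_{ij},\label{c2}\\
\Alt_{i,j,k}D_k(Q_{ij})=0\label{c3}
\end{gather}
for all $A\in\A$ and all $i,j,k$. From these data Shoikhet~\cite{Sh2}
builds, for each $l\ge1$, an explicit $(n+2l-1)$-cochain $\Psi_{n,l}$ on
the Lie algebra $\A$ with the commutator bracket. These cochains are the
\emph{lifting formulas}, and the main theorem of~\cite{Sh2} says that they
are cocycles.

This note gives a short proof of that theorem for all $n$ and $l$.
Section~1 contains the statement. In Section~2 the terms of $\Psi_{n,l}$ are
summed by means of the geometric series
$$
G=\bigl(1-D\om-\om(1-Q)\om\bigr)^{-1},
$$
where $\om$ is the identity $1$-cochain, and $D$, $Q$ collect the $D_i$,
$Q_{ij}$. In Section~3 the theorem is deduced from one integration by
parts, $\Tr D(\om G)=0$. No result of the papers cited below is used.

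The principal example is the algebra of formal pseudodifferential operators
with the noncommutative residue and the derivations $\ad\ln x_i$,
$\ad\ln\partial_i$. Cocycles of this kind appeared in~\cite{KK} for one
derivation, and in \cite{KLR} and~\cite{Sh1} for two. The formula for $l=1$
and arbitrary $n$ was conjectured in~\cite{Sh1}. The proof in~\cite{Sh2}
first treats commuting derivations, by sorting terms into types and
cancelling them in pairs. It then removes the error terms one degree in
$Q_{ij}$ at a time. Two steps of this process are described for $l=1$; the
further steps and the case $l>1$ are left to analogy. The later
paper~\cite{Sh3} shows that the lifting cocycles generate the cohomology of
the Lie algebra of finite matrices over differential operators, and refers
to~\cite{Sh2} for the cocycle property. We know of no other proof that
covers all $l$.

Two ideas from cyclic cohomology are close to ours. First, conditions
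\eqref{c1}--\eqref{c3} define a \emph{generalized cycle} in the sense
of~\cite{G}. Connes~\cite{C} removes the curvature of such an object by
passing to $2\times2$ matrices with a twisted product, a new differential
and a new trace (see \cite[Section~2]{G}). When the character of his cycle
is multiplied out and alternated, it gives the formula conjectured
in~\cite{Sh1}, up to sign, so the case $l=1$ can also be reached that way.
Our argument needs no such auxiliary cycle, and it is the same for
every~$l$. Second, computing in an algebra of cochains, with $\om$ as a flat
connection, is the method of Quillen~\cite{Q}; we use its Lie algebra
version. What is added here is the closed form of $\Psi_{n,l}$ in
Lemma~2.2 and the identity for $G$ in the Key Lemma of Subsection~3.1.

\section{The formulas}

\subsection{}
Fix $n,l\ge1$ and put $N=n+2l-1$. Let $a_\even$ be the set of sequences
$a=(a_1,\dots,a_{n+2l})$ of $n$ ones and $2l$ zeros in which $a_1=1$ and
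every maximal block of zeros has even length. For $a\in a_\even$, let
$s_1=s_1(a)$ be the position of the first zero, and let
$\wa=(\wa_1,\dots,\wa_N)$ be the result of deleting that zero. Thus the
first block of zeros in $\wa$ has odd length, and the others have even
length. Number the ones of $\wa$ by $j(i)=\wa_1+\dots+\wa_i$, $1\le i\le N$.

Arrange the positions $1,\dots,N$ on a circle, so that $N+1$ means $1$ and
$0$ means $N$.

\begin{defin}
A \emph{marking} of $\wa$ is a set $t$ of positions, possibly empty, such
that $\wa_i=\wa_{i+1}=1$ for $i\in t$ and the \emph{marked pairs}
$\{i,i+1\}$, $i\in t$, are disjoint. Put
\begin{equation}\label{O}
\cO(a,t)(A_1,\dots,A_N)=2^{-|t|}\Alt_{A,D}\Tr(P_1\cdots P_N),
\end{equation}
where
$$
P_i=\begin{cases}
A_i\,Q_{j(i),j(i+1)}&\text{if $i\in t$},\\
A_i&\text{if $i-1\in t$ or $\wa_i=0$},\\
D_{j(i)}A_i&\text{otherwise}.
\end{cases}
$$
Here $\Alt_A$ is the signed sum over permutations of $A_1,\dots,A_N$, and
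$\Alt_D$ is the signed sum over permutations of the indices $1,\dots,n$
carried by the $D$'s and $Q$'s.
\end{defin}

\begin{remark}
The factor $2^{-|t|}$ expresses the convention of~\cite{Sh2} that the two
indices of one $Q_{ij}$ are not alternated with each other. The definition
of $\wa$ in \cite[1.3]{Sh2} has a misprint: the index $s_2$ there must be
the first position after the first block of zeros. With ``$\max$'', as
printed, $\wa$ could have fewer than $n$ ones.
\end{remark}

\subsection{}
Part (i) below is Theorem~2.3 of~\cite{Sh2}. When all $Q_{ij}$ vanish, only
empty markings contribute, and it becomes Theorem~1.3 there. Part (ii) is
Theorem~2.1 of~\cite{Sh2}, the conjecture of~\cite{Sh1}.

\begin{theorem}[Shoikhet]
Assume \eqref{c1}--\eqref{c3}.

\emph{(i)} For all $n,l\ge1$ the cochain
$$
\Psi_{n,l}=\sum_{a\in a_\even}(-1)^{s_1(a)}\sum_t\cO(a,t),
$$
where $t$ runs over the markings of $\wa$, is an $(n+2l-1)$-cocycle on the
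Lie algebra~$\A$.

\emph{(ii)} For $l=1$ and $a=(1,\dots,1,0,0)$, the cochain
$\Psi'_n=\sum_t\cO(a,t)$ is itself an $(n+1)$-cocycle.
\end{theorem}

The proof is in Section~3.

\begin{example}
For $n=2$ the sequence $(1,1,0)$ has two markings, and
$$
\Psi'_2=\Alt_{A,D}\Tr(D_1A_1\cdot D_2A_2\cdot A_3)
+\Alt_A\Tr(A_1Q_{12}A_2A_3).
$$
\end{example}

\section{Summation}

\subsection{}
Adjoin a unit to get $\A_+=\C1\oplus\A$, with $D_i1=0$ and $\Tr1=0$. The
spaces $C^m=\Hom(\wedge^m\A,\A_+)$ form a graded associative algebra under
the wedge product; for $1$-cochains,
\begin{equation}\label{wedge}
(f_1\cdots f_m)(A_1,\dots,A_m)=\Alt_Af_1(A_1)\cdots f_m(A_m).
\end{equation}
Let $d$ be the Lie algebra differential for the \emph{trivial} action
on~$\A_+$. It is an odd derivation. The cochain $\om\in C^1$, $\om(A)=A$,
satisfies $d\om=-\om^2$, since both sides send $(A,B)$ to $-[A,B]$.

Adjoin Grassmann variables $\theta_1,\dots,\theta_n$ which anticommute with
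$d$ and with cochains of odd degree, and put
$$
\Omega=\prod_{m\ge0}\Lambda[\theta_1,\dots,\theta_n]\otimes C^m,\qquad
D=\sum_i\theta_iD_i,\qquad Q=\frac12\sum_{i,j}\theta_i\theta_jQ_{ij}.
$$
The maps $D_i$ and $\Tr$ act on the values of cochains. An element of
$\Lambda^r\otimes C^m$ has \emph{bidegree} $(r,m)$ and parity $r+m$, and
brackets in $\Omega$ are supercommutators. Then $D$ is an odd derivation
which anticommutes with $d$. The map $\Tr$ commutes with $d$ and vanishes
on brackets. Conditions \eqref{c1}--\eqref{c3} give, in this order,
\begin{equation}\label{rules}
\Tr Df=0,\qquad D^2f=[Q,f],\qquad DQ=0\qquad(f\in\Omega).
\end{equation}
We write the component of $\Tr f$ of bidegree $(n,m)$ as
$\theta_1\cdots\theta_n\Tr_mf$. So $\Tr_mf$ is a scalar $m$-cochain, and
$d\Tr_mf=(-1)^n\Tr_{m+1}df$.

\subsection{}
Introduce three even elements
$$
x=D\om,\qquad y=\om^2,\qquad z=-\om Q\om,
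$$
of bidegrees $(1,1)$, $(0,2)$, $(2,2)$, and two geometric series
$$
G=(1-x-y-z)^{-1},\qquad H=(1-x-z)^{-1}.
$$
Thus $G$ is the sum of all words in the letters $x,y,z$, and $H$ is the sum
of all words in $x,z$, the empty word included. Each bidegree contains
finitely many words.

\begin{lemma}
$\Psi_{n,l}=\pm\Tr_N\bigl((x+2z)H\om G\bigr)$ and
$\Psi'_n=\pm\Tr_{n+1}(H\om)$.
\end{lemma}

\begin{proof}
Given $a$ and $t$, read $\wa$ from left to right, writing $\om$ for each
zero, $z$ for each marked pair and $x$ for each remaining one. If the pair
$\{N,1\}$ is marked, write its $z$ at the beginning. We claim that the
resulting product $w(a,t)$ satisfies
\begin{equation}\label{dict}
\Tr_Nw(a,t)=(-1)^{n(n+1)/2+1}\,(-1)^{s_1}\,\cO(a,t).
\end{equation}
To see this, substitute
$$
x=\sum_j\theta_jD_j\om,\qquad
z=\frac12\sum_{i,j}(\theta_i\,\om Q_{ij})(\theta_j\,\om).
$$
If $N\in t$, move the first factor $\theta_i\om Q_{ij}$ to the end; it is
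even, so the trace does not change. Now each position carries a
$1$-cochain of the shape prescribed in~\eqref{O}, preceded by a $\theta$ if
the position holds a one. Move the $\theta$'s to the left, keeping their
order. The $j$-th of them passes $j-1+e_j$ odd cochains, where $e_j$ is the
number of zeros of $\wa$ before its $j$-th one. Since $e_j=0$ for $j<s_1$
and $e_j$ is odd for $j\ge s_1$, the total sign is
$(-1)^{n(n-1)/2+n-s_1+1}$, which is the sign in~\eqref{dict}. Summation
over the indices of the $\theta$'s gives $\Alt_D$, formula~\eqref{wedge}
gives $\Alt_A$, and each $z$ contributes $\frac12$. This
proves~\eqref{dict}.

In $w(a,t)$ keep the first letter $\om$ and combine the other letters $\om$
into consecutive pairs $y=\om^2$. Let $U$ stand for a word in $x,z$ and $V$
for a word in $x,y,z$. The pairs $(a,t)$ with $N\notin t$ give each string
$xU\om V$ or $zU\om V$ of bidegree $(n,N)$ exactly once. Indeed, one
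recovers $\wa$ and $t$ by replacing $x$, $z$, $\om$, $y$ with $1$, a marked
$11$, $0$, $00$. The pairs with $N\in t$ give each string $zU\om V$ of that
bidegree once more: make the same replacement and move the first $1$ to the
end. Summing \eqref{dict} gives the first formula. For $\wa=(1,\dots,1,0)$
the strings are the $U\om$ of bidegree $(n,n+1)$, which gives the second.
\end{proof}

\section{Proofs}

\subsection{}
Conditions \eqref{c1}--\eqref{c3} are needed only in the following
computation.

\begin{klemma}
$\Tr\bigl((x+2y+2z)G\bigr)=0$.
\end{klemma}

\begin{proof}
Put $K=1-Q$, so that $y+z=\om K\om$, and put $M=G^{-1}=1-x-\om K\om$.
By~\eqref{rules}, $DK=0$ and $Dx=[Q,\om]=\om K-K\om$. Hence
$$
DM=(1-x)K\om-\om K(1-x)=MK\om-\om KM,
$$
where on the right the two terms $\om K\om K\om$ cancel. It follows that
$DG=-G(DM)G=G\om K-K\om G$, and so
$$
D(\om G)=xG+\om K\om G-\om G\om K.
$$
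The elements $\om G$ and $\om K$ are odd, so
$\Tr(\om G\,\om K)=-\Tr(\om K\,\om G)$. Therefore
$0=\Tr D(\om G)=\Tr\bigl((x+2\om K\om)G\bigr)$.
\end{proof}

\subsection{}
The standard averaging over rotations of a word splits this identity in
two.

\begin{lemma}
$\Tr_{n+2l}\bigl((x+2z)G\bigr)=0$ and $\Tr_{n+2l}(yG)=0$.
\end{lemma}

\begin{proof}
Let $\cW$ be the set of words in $x,y,z$ of bidegree $(n,n+2l)$. Write
$|W|$ for the length of $W\in\cW$ and $|W|_v$ for the number of occurrences
of a letter $v$. Then $|W|_x+2|W|_z=n$ and $|W|_y=l$. Rotation of words
preserves $\cW$, and it preserves traces because the letters are even.
Among the $|W|$ rotations of $W$, exactly $|W|_v$ begin with $v$. Hence
$$
\Tr_{n+2l}(vG)=\sum_{\substack{W\in\cW\\ W\text{ begins with }v}}\Tr_{n+2l}W
=\sum_{W\in\cW}\frac{|W|_v}{|W|}\Tr_{n+2l}W.
$$
So the two cochains in the Lemma are $nT$ and $lT$, where
$T=\sum_{W\in\cW}|W|^{-1}\Tr_{n+2l}W$. The Key Lemma gives $(n+2l)T=0$, and
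thus $T=0$.
\end{proof}

\subsection{}
It remains to apply $d$ to the formulas of Lemma~2.2.

\begin{proof}[Proof of Theorem \emph{1.2}]
The odd derivation $\nabla=d+[\om,\cdot\,]$ satisfies $\Tr\nabla f=\Tr df$.
From $d\om=-\om^2$ and $dQ=0$ we get $\nabla\om=\om^2=y$ and
$\nabla Q=[\om,Q]$, and then
\begin{align*}
\nabla x&=D(\om^2)+\om x-x\om=0,\\
\nabla y&=\om^3-\om^3=0,\\
\nabla z&=-\om^2Q\om+\om[\om,Q]\om+\om Q\om^2=0.
\end{align*}
Thus $\nabla G=\nabla H=0$. Since $HyG=H(H^{-1}-G^{-1})G=G-H$, Lemma~2.2
gives
$$
d\Psi_{n,l}=\pm\Tr_{n+2l}\bigl((x+2z)HyG\bigr)
=\pm\Tr_{n+2l}\bigl((x+2z)(G-H)\bigr).
$$
The term with $G$ vanishes by Lemma~3.2. The term with $H$ vanishes because
$(x+2z)H$ has components only in bidegrees $(r,r)$, while $l\ge1$. This
proves~(i).

For (ii), a word of bidegree $(n,n+2)$ contains exactly one $y$, so
$$
d\Psi'_n=\pm\Tr_{n+2}(Hy)=\pm\Tr_{n+2}(yG)=0
$$
by Lemmas 2.2 and~3.2.
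\end{proof}

\begin{thebibliography}{KLR}

\bibitem[C]{C} A.~Connes, \emph{Non-commutative differential geometry},
Publ. Math. IH\'ES \textbf{62} (1985), 41--144.

\bibitem[G]{G} A.~Gorokhovsky, \emph{Characters of cycles, equivariant
characteristic classes and Fredholm modules}, arXiv:math/9806156.

\bibitem[KLR]{KLR} B.~Khesin, V.~Lyubashenko, C.~Roger, \emph{Extensions
and contractions of the Lie algebra of $q$-pseudodifferential symbols on
the circle}, arXiv:hep-th/9403189.

\bibitem[KK]{KK} O.~S.~Kravchenko, B.~A.~Khesin, \emph{A central extension
of the algebra of pseudodifferential symbols}, Funct. Anal. Appl.
\textbf{25} (1991), 152--154.

\bibitem[Q]{Q} D.~Quillen, \emph{Algebra cochains and cyclic cohomology},
Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem[Sh1]{Sh1} B.~Shoikhet, \emph{Cohomology of the Lie algebras of
differential operators: lifting formulas}, arXiv:q-alg/9712007.

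\bibitem[Sh2]{Sh2} B.~Shoikhet, \emph{Lifting formulas II},
arXiv:math/9801116.

\bibitem[Sh3]{Sh3} B.~Shoikhet, \emph{Integration of the Lifting formulas
and the cyclic homology of the algebras of differential operators},
arXiv:math/9809037.

\end{thebibliography}

\end{document}
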